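\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[hmargin=3.2cm,vmargin=3.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{prf}{Proof}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\fc}{{:\ }}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\tb}{\textbf}
\DeclareMathOperator{\mm}{mm}

\title{The complexity of symplectic homogenization and of the Calabi quasi-state}
\author{Claude}
\date{Autonomous unpublished manuscript}

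\begin{document}

\maketitle

\begin{abstract}
We determine how hard it is to compute Viterbo's symplectic homogenization. For every fixed $n\geq 3$, approximating the homogenization of a Lipschitz function on $T^*\T^n$ from its values on a grid is PSPACE-complete. For time-periodic Hamiltonians this holds from $n=2$ on. The same lower bound applies to the Calabi quasi-state of $\C P^n$, $n\geq3$, with $\Z_2$ coefficients, and to variational solutions of Hamilton--Jacobi equations in two space variables. The proofs rest on a formula which identifies the homogenization of certain Hamiltonians on $T^*\T^2$ with mountain pass values of functions of arbitrarily many variables.
\end{abstract}

\renewcommand{\labelenumi}{(\roman{enumi})}

\section{Introduction and results}

Symplectic quasi-states are monotone functionals of continuous functions which are additive on Poisson commuting pairs, but need not be linear. The basic example on a closed manifold is the Calabi quasi-state of Entov and Polterovich on $\C P^n$ \cite{EP06}. Its counterpart on $T^*\T^n$ is the value at a point of Viterbo's symplectic homogenization \cite{Vit23}. Both are Lipschitz in the uniform norm. In a fixed dimension, a number of samples polynomial in $1/\ve$ therefore determines their value on a Lipschitz function to within $\ve$. This paper is about the cost of extracting that value from the samples. We show that from dimension six on it is as high as the cost of any computation in polynomial space.

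We write $T^*\T^n=\T^n(q)\times\R^n(p)$, where $\T=\R/\Z$, and $U_r=\{|p|_\infty\leq r\}$. The uniform norm is $\|\cdot\|$. All homology, including Floer and quantum homology, has coefficients in $\Z_2$.

\begin{defin}\label{def_table}
Let $D$ be a positive integer. A function $H\fc\T\times T^*\T^n\to\R$ is a table of size $D$ if
\begin{enumerate}
\item \tb{(Support)} it vanishes outside $\T\times U_1$;
\item \tb{(Lipschitz bound)} it is $1$-Lipschitz in each of its $2n+1$ variables;
\item \tb{(Interpolation)} it is affine in each variable on every cell of the cubical grid of mesh $1/D$, and its values at the vertices lie in $\frac1D\Z$.
\end{enumerate}
The first variable is time, and a table is autonomous if it does not depend on it. The sign problem for a functional $F$ is the following: given a table $H$ of size $D$ with $|F(H)|\geq1/D$, find the sign of $F(H)$.
\end{defin}

\begin{rem}
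A table is given by the list of its values at the vertices. The number $n$ is always fixed, so the length of the input is polynomial in $D$. Recall that PSPACE is the class of problems solvable with polynomial memory, and that it contains NP. Hardness refers to polynomial time reductions whose output always satisfies $|F(H)|\geq 1/D$.
\end{rem}

\subsection{Dimension two}

On a surface both functionals can be read off the level sets of the function. The Calabi quasi-state of a Morse function on $S^2$ is its value on the median, the component of a level set all of whose complementary regions have at most half of the total area \cite{EP03}, \cite{EP06}. Monzner and Zapolsky \cite{MZ} expressed the homogenization of a function on $T^*S^1$ in terms of its Reeb graph. They also proved that the two functionals agree on a neighborhood of the zero section, when the latter is identified with the equator.

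Dickstein and Zapolsky \cite{DZ19} turned the description by medians into an efficient algorithm for the Calabi quasi-state of $S^2$. They showed in addition that this approach does not extend: in higher dimensions the Calabi quasi-state is at a positive distance from all quasi-states defined by medians (see also \cite{DZ24}). This leaves open the following problem.

\begin{question}\label{q_main}
Let $n>1$ be fixed. Can the Calabi quasi-state on $\C P^n$, or the homogenization on $T^*\T^n$, be computed to within $\ve$ in time polynomial in $1/\ve$?
\end{question}

\subsection{The functionals}

\subsubsection{The symplectic homogenization}\label{section_homogenization}

Let $H$ be a smooth compactly supported Hamiltonian on $T^*\T^n$, defined on a compact time interval. Its trajectories solve $\dot q=\partial_pH$, $\dot p=-\partial_qH$, and the action of a trajectory is $\int H\,dt-p\,dq$. The image of the zero section under the flow has a generating function $S\fc\T^n\times E\to\R$ quadratic at infinity. We normalize it so that its fiber critical values are the actions of the trajectories starting on the zero section. It is then unique up to stabilization and fiberwise diffeomorphism \cite{Vit92}, \cite{The}. The same holds if $S$ is only required to be a nondegenerate quadratic form on $E$ plus a function which is bounded together with its first derivatives.

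Let $\ell^-(H)$ and $\ell^+(H)$ be the minimax values of $S$ associated with the class of a point and with the fundamental class of $\T^n$. Let $\sigma(H)$ be the minimax value of $S(0,\cdot)$ on the single fiber over $0$. If $H$ is $1$-periodic in time, $\ell^\pm_k(H)$ and $\sigma_k(H)$ denote these numbers for the time interval $[0,k]$. We use the following known facts.
\begin{enumerate}
\item \tb{(Continuity)} $|\sigma(H)-\sigma(H')|\leq\int\|H_t-H'_t\|\,dt$, and likewise for $\ell^\pm$ \cite{Vit92}, \cite{CV}.
\item \tb{(Reduction)} $\ell^-(H)\leq\sigma(H)\leq\ell^+(H)$ \cite{Vit92}.
\item \tb{(Triangle inequality)} $\ell^+_k$ is subadditive in $k$ and $\ell^-_k$ is superadditive \cite{MVZ}.
\item \tb{(Spectral bound)} If $H$ is supported in $U_r$, then $\ell^+(H)-\ell^-(H)\leq C_nr$, where $C_n$ depends only on $n$. This is a theorem of Shelukhin \cite{She}.
\end{enumerate}
By (i), all these invariants extend to continuous compactly supported Hamiltonians. The value at $p=0$ of the homogenization of a periodic $H$ is
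$$\cH_0(H)=\lim_{k\to\infty}\frac{\ell_k^+(H)}k\,,$$
see \cite{Vit23}, \cite{MVZ}. By (iii) and (iv) it lies between $\ell^-_k(H)/k$ and $\ell^+_k(H)/k$ for every $k$. Hence for $H$ supported in $U_r$
\begin{equation}\label{eq_rate}
\Big|\cH_0(H)-\frac{\sigma_k(H)}k\Big|\leq\frac{C_nr}k\,.
\end{equation}

\subsubsection{The Calabi quasi-state}

For a Hamiltonian $H$ on $\C P^n$ let $c(H)$ be the spectral invariant associated with the unit of quantum homology. For periodic $H$ put $\zeta(H)=\lim_k c(H|_{[0,k]})/k$. On autonomous Hamiltonians $\zeta$ is the Calabi quasi-state \cite{EP06}, here in its version over $\Z_2$ \cite{EP09}. On periodic Hamiltonians of mean zero it is, up to a constant factor, the Calabi quasi-morphism \cite{EP03}.

Fix a symplectic embedding $\jmath$ of a neighborhood of the zero section of $T^*\T^n$ into $\C P^n$ which takes the zero section to the Clifford torus; an explicit one is written down in \cite{MZ}. For a table $H$ and a small $r>0$, transport $rH(t,q,p/r)$ to $\C P^n$ by $\jmath$ and extend it by zero. Call the result $H^r$, and put $\zeta_r(H)=\zeta(H^r)/r$.

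\subsection{Higher dimensions}

Our main results are the following.

\begin{thm}\label{thm_main}
Fix $n$.
\begin{enumerate}
\item For a table $H$ of size $D$, the number $\cH_0(H)$ can be computed with error less than $1/D$ in space polynomial in $D$.
\item If $n\geq3$, the sign problem for $\cH_0$ on autonomous tables is PSPACE-complete. If $n\geq2$, the sign problem for $\cH_0$ on all tables is PSPACE-complete.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm_Calabi}
Fix $n$ and a sufficiently small $r>0$. The sign problem for $\zeta_r$ is PSPACE-hard on autonomous tables if $n\geq3$, and on all tables if $n\geq2$.
\end{thm}

\begin{coroll}
Unless $\mathrm{P}=\mathrm{PSPACE}$, the answer to Question \ref{q_main} is negative for both functionals and every $n\geq3$. For the homogenization with $n\geq 3$, a positive answer is equivalent to $\mathrm{P}=\mathrm{PSPACE}$. \qed
\end{coroll}

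\begin{rem}
The usual way to estimate a quasi-state is to exhibit a witness, such as a Lagrangian submanifold in a sublevel set or a displacing isotopy. Unless $\mathrm{NP}=\mathrm{PSPACE}$, no kind of witness which has polynomial size and can be checked in polynomial time suffices in general. In contrast, the homogenization of a fiberwise convex Hamiltonian is the value of a convex minimization problem, which is used to compute it in practice \cite{GO}.
\end{rem}

\begin{rem}
Haim-Kislev and Karin \cite{HK} approximate barcodes of Hamiltonian diffeomorphisms of $\R^{2n}$ by sampling generating functions, and our proof of Theorem \ref{thm_main}(i) follows the same idea. Leipold and Vallentin \cite{LV} proved that computing the Ekeland--Hofer--Zehnder capacity of a polytope is NP-hard. There the dimension grows with the input. We know of no earlier hardness result for quasi-states or spectral invariants in a fixed dimension.
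\end{rem}

\begin{rem}
One case of Question \ref{q_main} is not settled here, that of autonomous functions with $n=2$. In that dimension we prove hardness only for time-periodic Hamiltonians, that is, for the associated quasi-morphisms.
\end{rem}

\subsection{A link to Hamilton--Jacobi equations}

The Cauchy problem
$$\partial_tu+H(t,q,\partial_qu)=0\,,\qquad u(0,\cdot)=0$$
has two standard weak solutions, which in general differ when $H$ is not convex in $p$. The viscosity solution is approximated at a polynomial rate by finite difference schemes \cite{Sou}. The variational solution is defined by minimax \cite{CV}, and in our notation it satisfies $u(1,0)=-\sigma_1(H)$.

\begin{thm}\label{thm_HJ}
For every fixed $n\geq2$ the sign problem for $\sigma_1$ is PSPACE-hard.
\end{thm}

\noindent Thus, unless $\mathrm{P}=\mathrm{PSPACE}$, no numerical scheme of polynomial cost converges to the variational solution at a polynomial rate.

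\subsection{Mountain passes}

All the lower bounds come from the following quantity.

\begin{defin}\label{def_pass}
Let $m\geq2$ and $L\geq1$. Functions $V_1,\dots,V_m\fc\T^2\to[0,\infty)$ are $L$-admissible if they are $L$-Lipschitz, $V_j(x,-y)=V_j(x,y)$ and $V_j(0,y)=0$. Put
$$W(x,y_1,\dots,y_m)=\sum_{j=1}^mV_j(x,y_j)\,,\qquad\Omega=[0,1]\times[0,\tfrac12]^m\,.$$
The mountain pass value is $w=\inf_\gamma\max_\gamma W$, where $\gamma$ runs over the paths in $\Omega$ from the face $x=0$ to the face $x=1$.
\end{defin}

In section \ref{section_passes} we construct a Hamiltonian on $T^*\T^2$, of size polynomial in $m$ and $L$, whose homogenization is close to $w$. The variables $y_1,\dots,y_m$ appear as the values of one coordinate at $m$ different moments, which is why the dimension stays bounded. In section \ref{section_proofs} we show that $w$ is hard to compute. Hardness of path problems with many degrees of freedom goes back to Reif \cite{Reif}.

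\section{Generating functions and mountain passes}\label{section_passes}

In this section $q=(x,y)$ and $p=(\xi,\eta)$ are the coordinates on $T^*\T^2$. Let $\theta(s)=\min(1,\max(0,2-s))$ for $s\geq0$. For $1\leq i\leq 2m$ let $b_i$ be the symmetric tent function of integral $1$ on $[\frac{i-1}{2m},\frac i{2m}]$, extended by zero to $\T$. Given $N>0$, put
$$\chi(p)=\theta\Big(\frac{|p|_\infty}N\Big),\qquad h_j(p)=-N\eta^2\quad(j<m),\qquad h_m(p)=N\xi^2-N\eta^2\,.$$
For admissible $V_1,\dots,V_m$ and a constant $a$ define
\begin{equation}\label{eq_H}
H_t(q,p)=\theta\Big(\frac{|p|_\infty}{3N}\Big)\Big(-a+\sum_{j=1}^m\big(b_{2j-1}(t)\,\chi(p)V_j(q)+b_{2j}(t)\,h_j(p)\big)\Big)\,.
\end{equation}

We will prove
\begin{thm}[Mountain pass formula]\label{thm_pass}
Let $V_1,\dots,V_m$ be $L$-admissible and $N\geq m^3L^2$. Then for every $k\geq1$
$$\Big|\frac{\sigma_k(H)}k-(w-a)\Big|\leq\frac{m^3L^2}N\,.$$
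\end{thm}

The Hamiltonian alternates kicks with very fast free motion, as in the anti-integrable limit of Aubry and Abramovici \cite{AA}. The coordinate $y$ is released after every kick, and $x$ only once per period and with the opposite sign. Subsection \ref{section_linking} contains two linking estimates, subsection \ref{section_broken} an explicit generating function, and subsection \ref{section_prf_pass} the proof of the theorem.

\subsection{Minimax values}\label{section_linking}

Let $Q$ be a nondegenerate quadratic form of index $d$ on a vector space $E$, and let $S=Q+B$ with $B$ bounded and continuous. For $\lambda>2\|B\|$ put $E_\lambda=\{Q\leq-\lambda\}$. Then $H_d(E,E_\lambda)=\Z_2$. Call a relative singular cycle essential if it represents the generator. The minimax value of $S$ is
$$\mm(S)=\inf\{\max\nolimits_ZS\,|\,Z\text{ is essential}\}\,.$$
An essential cycle meets every maximal positive definite subspace, so $\max_ZS\geq-\|B\|$. On the other hand $S<-\|B\|$ on $E_\lambda$. We can thus push the boundary of a cycle outward by dilation without changing $\max_ZS$, and $\mm(S)$ does not depend on $\lambda$. Clearly it is $1$-Lipschitz in $B$, and $|\mm(S)|\leq\|B\|$.

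\begin{lemma}\label{lemma_linking}
\begin{enumerate}
\item Let $\Gamma\fc\R^d\to E$ be continuous and at a bounded distance from a linear map $\Gamma_0$ such that $Q\circ\Gamma_0$ is negative definite. Then $\mm(S)\leq\sup S\circ\Gamma$.
\item Let $\Pi\fc E\to\R^d$ be continuous and at a bounded distance from a linear map $\Pi_0$ such that $Q$ is positive definite on $\ker\Pi_0$. Then $\mm(S)\geq\inf_{\Pi^{-1}(0)}S$.
\end{enumerate}
\end{lemma}

\begin{prf}
(i) On the boundary of a large ball, the linear homotopy from $\Gamma$ to $\Gamma_0$ takes values in $E_\lambda$. So the restriction of $\Gamma$ to this ball is an essential cycle.

(ii) The map $\Pi_0$ is injective, hence bijective, on a maximal negative definite subspace. The form $Q$ is bounded from below on any set on which $\Pi_0$ is bounded. For large $\lambda$ we therefore have $|\Pi_0|>\sup|\Pi-\Pi_0|$ on $E_\lambda$. Then $\Pi$ and $\Pi_0$ are homotopic as maps $(E,E_\lambda)\to(\R^d,\R^d-\{0\})$, and $\Pi_0$ is an isomorphism on $H_d$. Hence every essential cycle meets $\Pi^{-1}(0)$. \qed
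\end{prf}

\subsection{Broken trajectories}\label{section_broken}

The next lemma is Chaperon's construction \cite{Cha} with an error estimate. In it $n$ is arbitrary. Let $g_1,\dots,g_K$ be smooth functions on $T^*\T^n$ supported in the interior of some $U_r$, and let $h_1,\dots,h_K$ be quadratic forms in $p$, possibly zero. Let $G$ be the Hamiltonian which runs $g_1,h_1,\dots,g_K,h_K$ in this order, each for unit time. Trajectories starting on the zero section never leave $U_r$. So $\sigma(G)$ is defined by cutting $G$ off outside $U_r$, and does not depend on the cutoff. It is also unchanged by a reparametrization of time.

\begin{lemma}\label{lemma_broken}
Assume that the operator norm of $\partial_q\partial_pg_j$ is everywhere less than $1$ for all $j$. For $q_j,p_j\in\R^n$, $1\leq j\leq K$, and $q_{K+1}=0$ put
$$S=\sum_{j=1}^K\big(g_j(q_j,p_j)+h_j(p_j)-p_j\cdot(q_{j+1}-q_j)\big)\,.$$
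Then $|\sigma(G)-\mm(S)|\leq\sum_j\|\partial_qg_j\|\,\|\partial_pg_j\|$.
\end{lemma}

\begin{prf}
Let $g=g_j$. For $s\in[0,1]$ the relations
$$p=p'+s\,\partial_qg(q,p')\,,\qquad q'=q+s\,\partial_pg(q,p')$$
define, by the contraction principle, a symplectic isotopy $(q,p)\mapsto(q',p')$. Its Hamiltonian is $\widetilde g_s(q',p')=g(q,p')$, so $\|\widetilde g_s-g\|\leq\|\partial_qg\|\,\|\partial_pg\|$. The action of a trajectory up to time $s$ is $sg(q,p')-p'\cdot(q'-q)$, as one sees by differentiating in $s$. Running $h_j$ afterwards adds $\nabla h_j(p')$ to $q'$, and $h_j(p')-p'\cdot\nabla h_j(p')$ to the action.

Let $\widetilde G$ be obtained from $G$ by replacing each $g_j$ with the corresponding $\widetilde g$. Let $q_{K+1}$ vary in $\T^n$, and take $p_j$ and $v_j=q_{j+1}-q_j$ as fiber variables. Then $S$ is the nondegenerate form $\sum_j(h_j(p_j)-p_j\cdot v_j)$, of index $nK$, plus a function which is bounded together with its derivatives. Its fiber critical points are the solutions of
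$$p_{j-1}=p_j+\partial_qg_j(q_j,p_j)\,,\qquad v_j=\partial_pg_j(q_j,p_j)+\nabla h_j(p_j)\,,$$
with $p_0=0$. These are the trajectories of $\widetilde G$ starting on the zero section, and the value of $S$ is their action. Thus $S$ is the broken trajectory generating function of $\widetilde G$, and $\sigma(\widetilde G)=\mm(S)$. The `Continuity' property finishes the proof. \qed
\end{prf}

\subsection{Proof of Theorem \ref{thm_pass}}\label{section_prf_pass}

\subsubsection{The finite dimensional problem}

The outer cutoff in \eqref{eq_H} is not seen by trajectories starting on the zero section. So the constant $a$ shifts $\sigma_k$ by $-ka$, and we assume $a=0$.

We use Lemma \ref{lemma_broken} with $K=km$ steps, indexed lexicographically by pairs $(i,j)$ with $1\leq i\leq k$, $1\leq j\leq m$. Write $q_{ij}=(x_{ij},y_{ij})$ and $p_{ij}=(\xi_{ij},\eta_{ij})$. Let $\Delta x_{ij},\Delta y_{ij}$ be the increments from step $(i,j)$ to the next one, the final position being $q_{k+1,1}=0$. Then $S=\sum_{i=1}^k(Q_i+B_i)$, where
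\begin{align*}
B_i&=\sum_{j=1}^m\chi(p_{ij})V_j(x_{ij},y_{ij})\,,\\
Q_i&=\sum_{j=1}^m\big(-N\eta_{ij}^2-\eta_{ij}\Delta y_{ij}\big)-\sum_{j<m}\xi_{ij}\Delta x_{ij}+\big(N\xi_{im}^2-\xi_{im}\Delta x_{im}\big)\,.
\end{align*}
The form $Q=\sum_iQ_i$ has index $2K$. Admissibility gives $0\leq V_j\leq L/2$, and $\chi$ is $\frac1N$-Lipschitz. Mollification preserves these bounds, and the mollified $\chi V_j$ has mixed derivative at most $L/N<1$. Applying the lemma to the mollified functions and passing to the limit, we obtain
$$|\sigma_k(H)-\mm(S)|\leq k\,\frac{mL^2}{2N}\,.$$
It remains to show that $|\mm(S)-kw|\leq km^3L^2/(2N)$. In both directions we use the inequality
\begin{equation}\label{eq_freeze}
\Big|\sum_{j=1}^mV_j(x_{ij},y_{ij})-W(x_{i1},y_{i1},\dots,y_{im})\Big|\leq mL\sum_{j<m}|\Delta x_{ij}|\,.
\end{equation}

\subsubsection{The upper bound}

Let $\ve>0$ and take a path as in Definition \ref{def_pass} on which $W\leq w+\ve$. Since $W$ vanishes on the two end faces, we may assume that it goes from $(0,0,\dots,0)$ to $(1,0,\dots,0)$. Repeating it periodically gives a curve $(X(s),Y_1(s),\dots,Y_m(s))$, $s\in\R$, on which $W\leq w+\ve$, with $X(s)-s$ bounded and $0\leq Y_j\leq\frac12$.

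We define $\Gamma\fc\R^{2K}\to E$. Its arguments are $s_1,\dots,s_k$, all the $\eta_{ij}$, and the $\xi_{ij}$ with $j<m$. The remaining coordinates are determined by
$$x_{i1}=X(s_i),\qquad y_{ij}=Y_j(s_i),\qquad\Delta x_{ij}=\frac{\xi_{ij}}N\quad(j<m),\qquad\xi_{im}=\frac{\Delta x_{im}}{2N}\,.$$
This map is at a bounded distance from the linear map $\Gamma_0$ given by the same formulas with $X(s)=s$ and $Y_j=0$. We have
$$Q\circ\Gamma_0=-N\sum_{i,j}\eta_{ij}^2-\frac1N\sum_{i,\,j<m}\xi_{ij}^2-\frac1{4N}\sum_i(\Delta x_{im})^2\,.$$
If this vanishes, then all increments of $x$ vanish, hence so do all $s_i$. Thus $Q\circ\Gamma_0$ is negative definite.

On the image of $\Gamma$ we have $-N\eta_{ij}^2-\eta_{ij}\Delta y_{ij}\leq(\Delta y_{ij})^2/(4N)\leq1/(4N)$, and the last bracket of $Q_i$ is nonpositive. Since $\chi V_j\leq V_j$, inequality \eqref{eq_freeze} gives
$$Q_i+B_i\leq w+\ve+\frac m{4N}+\frac1N\sum_{j<m}\big(mL|\xi_{ij}|-\xi_{ij}^2\big)\leq w+\ve+\frac{m+m^3L^2}{4N}\,.$$
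By Lemma \ref{lemma_linking}(i), $\mm(S)\leq k\big(w+m^3L^2/(2N)\big)$.

\subsubsection{The lower bound}

We first construct a continuous $\beta\fc\R^{m+1}\to\R$ such that $\beta-x$ is bounded and
\begin{equation}\label{eq_barrier}
\beta=0\quad\Longrightarrow\quad0\leq x\leq1\ \text{ and }\ W\geq w\,.
\end{equation}
If $w=0$, take $\beta=x$. Otherwise the relatively open set $\Omega\cap\{W<w\}$ contains both end faces, and by the definition of $w$ they lie in different components. Let $O$ be the component containing the face $x=0$, and $O'$ the union of the other components. On $\Omega$ put $\beta=\operatorname{dist}(\cdot,O)-\operatorname{dist}(\cdot,O')$. This function is negative on $O$ and positive on $O'$. Extend it to be even and $1$-periodic in each $y_j$, and then to $x\notin[0,1]$ with slope $1$ in $x$. This gives \eqref{eq_barrier}.

Let $\Pi\fc E\to\R^{2K}$ have the components
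$$\Delta y_{ij}+2N\eta_{ij},\qquad\Delta x_{ij}+\frac{\xi_{ij}}N\quad(j<m),\qquad\beta(x_{i1},y_{i1},\dots,y_{im})\,.$$
It is at a bounded distance from the linear map $\Pi_0$ in which $\beta$ is replaced by $x_{i1}$. Suppose that the first two groups of components vanish, and put $\delta_i=x_{i+1,1}-x_{i1}$. Then
$$Q_i=N\sum_j\eta_{ij}^2+\frac1N\sum_{j<m}\xi_{ij}^2+N\xi_{im}^2-\xi_{im}\Delta x_{im}\,,\qquad\Delta x_{im}=\delta_i+\frac1N\sum_{j<m}\xi_{ij}\,.$$
Moreover
$$|\xi_{im}\Delta x_{im}|\leq\frac N2\xi_{im}^2+\frac{(\Delta x_{im})^2}{2N}\leq\frac N2\xi_{im}^2+\frac{\delta_i^2}N+\frac m{N^3}\sum_{j<m}\xi_{ij}^2\,.$$
As $N^2\geq4m$, it follows that
\begin{equation}\label{eq_positive}
Q_i\geq\frac3{4N}\sum_j|p_{ij}|^2-\frac{\delta_i^2}N\,.
\end{equation}
On $\ker\Pi_0$ all $\delta_i$ vanish, and a point of $\ker\Pi_0$ is determined by its momenta. So $Q$ is positive definite there.

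Now consider a point of $\Pi^{-1}(0)$ and fix $i$. By \eqref{eq_barrier} we have $|\delta_i|\leq1$. If $|p_{ij}|_\infty\geq N$ for some $j$, then \eqref{eq_positive} and $B_i\geq0$ give
$$Q_i+B_i\geq\frac{3N}4-\frac1N\geq\frac{mL}2\geq w\,.$$
Otherwise $\chi(p_{ij})=1$ for all $j$, and \eqref{eq_freeze}, \eqref{eq_barrier}, \eqref{eq_positive} give
$$Q_i+B_i\geq w-\frac1N+\frac1N\sum_{j<m}\Big(\frac34\xi_{ij}^2-mL|\xi_{ij}|\Big)\geq w-\frac1N-\frac{m^3L^2}{3N}\geq w-\frac{m^3L^2}{2N}\,.$$
The last step uses $m^3L^2\geq8$. By Lemma \ref{lemma_linking}(ii), $\mm(S)\geq k\big(w-m^3L^2/(2N)\big)$. This proves Theorem \ref{thm_pass}. \qed

\section{Proofs of the main results}\label{section_proofs}

Two solutions of a Boolean formula are called connected if one can pass from the first to the second by changing one variable at a time, going through solutions only. Our source of hardness is the following result.

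\begin{thm}[Gopalan--Kolaitis--Maneva--Papadimitriou \cite{GKMP}]\label{thm_GKMP}
Given a formula $\varphi$ in conjunctive normal form, with three literals per clause, and two of its solutions $\mathbf s,\mathbf t\in\{0,1\}^m$, it is PSPACE-complete to decide whether $\mathbf s$ and $\mathbf t$ are connected.
\end{thm}

\subsection{From formulas to mountain passes}

We may assume that $\varphi$ has at least two variables and at least two clauses.

\begin{lemma}\label{lemma_encoding}
Given $\varphi,\mathbf s,\mathbf t$, one can construct in polynomial time piecewise bilinear $L$-admissible functions $V_1,\dots,V_m$, with $L$ a polynomially bounded integer, such that $w\leq m-1$ if $\mathbf s$ and $\mathbf t$ are connected, and $w\geq m$ otherwise.
\end{lemma}

\begin{prf}
A \emph{station} assigns to each $j\in\{1,\dots,m\}$ a triple $(v_0,v_*,v_1)$. We use two kinds.
\begin{enumerate}
\item \tb{(Test of a clause $C$)} Here $v_*=m$. For $b\in\{0,1\}$, we put $v_b=0$ if giving the $j$th variable the value $b$ makes a literal of $C$ true, and $v_b=1$ otherwise.
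\item \tb{(Switch for a set $J$)} The triple is $(0,0,0)$ if $j\in J$, and $(0,m,0)$ otherwise.
\end{enumerate}
Let $T_0$ be the list of tests of the $m$ one-literal clauses which single out $\mathbf s$, and let $T_m$ be the same list for $\mathbf t$. Let each of $T_1,\dots,T_{m-1}$ be the list of tests of all clauses of $\varphi$. Denote by $\Sigma_j$ the switch for $\{j\}$ and by $\Sigma$ the switch for $\{1,\dots,m\}$. Place the stations
$$\Sigma,\ T_0,\ \Sigma_1,\ T_1,\ \Sigma_2,\ \dots,\ T_{m-1},\ \Sigma_m,\ T_m,\ \Sigma$$
in this order at equally spaced points $x=0,\frac1M,\dots,1$. At a station, let $V_j$ take the values $v_0,v_*,v_1$ at $y=0,\frac14,\frac12$. Interpolate bilinearly, and extend evenly and periodically in $y$. The resulting functions are $L$-admissible with $L=m(M+4)$.

Suppose that $\mathbf s$ and $\mathbf t$ are connected. For $\mathbf b\in\{0,1\}^m$, the value $W(x,\mathbf b/2)$ is $0$ at a switch, is at most $m-1$ at the test of a clause satisfied by $\mathbf b$, and is affine in $x$ between stations. Start at $(0,\mathbf s/2)$ and move $x$ past $T_0$. To change the $j$th variable, move $x$ to $\Sigma_j$, and then move $y_j$ across $[0,\frac12]$, along which $W=0$. After reaching $\mathbf t$, move $x$ to $1$. Every test met on the way is satisfied, so $w\leq m-1$.

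Conversely, suppose that $w<m$. Then the end faces of $\Omega$ are joined by a piecewise linear path on which $W<m$. Read the $j$th variable as $0$ if $y_j<\frac14$ and as $1$ if $y_j>\frac14$. Let $I_l$ be the closed interval spanned by the stations of $T_l$. The complement of these intervals in $[0,1]$ consists of gaps $G_0,\dots,G_{m+1}$, where $G_j$ contains $\Sigma_j$ for $1\leq j\leq m$. Keep only the part of the path between its last exit from $G_0$ and its next entrance into $G_{m+1}$. On this part the $j$th variable can change only while $x\in G_j$, because elsewhere $V_j(x,\frac14)=m$.

Each passage from a gap to a different gap crosses a whole interval $I_l$. During such a crossing the assignment is constant. It satisfies every clause of $T_l$, since at the test of a violated clause all $V_j$ are at least $1$. So the assignment is $\mathbf s$ at the first crossing, $\mathbf t$ at the last one, and a solution of $\varphi$ at all of them. Between consecutive crossings the path visits only one gap, so the two assignments differ in at most one variable. Hence $\mathbf s$ and $\mathbf t$ are connected. \qed
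\end{prf}

\subsection{Hardness in Theorems \ref{thm_main} and \ref{thm_HJ}}

We need to pass from $T^*\T^2$ to higher dimensions and to remove the dependence on time. On $T^*\T^n$ put $\kappa(p)=\theta(2|p|_\infty)$. We regard a function on $T^*\T^2$ as a function of $q_1,q_2,p_1,p_2$.

\begin{lemma}\label{lemma_suspension}
Let $F$ be a continuous periodic Hamiltonian on $T^*\T^2$ supported in $U_{1/4}$, with $\|F\|\leq\frac18$. Then for all $k$:
\begin{enumerate}
\item if $n\geq2$, the Hamiltonian $\kappa F$ on $T^*\T^n$ satisfies $\sigma_k(\kappa F)=\sigma_k(F)$;
\item if $n\geq3$, the autonomous Hamiltonian $f=\kappa\cdot(p_3+F_{q_3})$, in which $q_3$ is substituted for time, satisfies $\sigma_k(f)=\sigma_k(F)$.
\end{enumerate}
\end{lemma}

\begin{prf}
By continuity we may assume that $F$ and $\kappa$ are smooth, with $\kappa=1$ on $U_{1/2}$. Consider (ii). A trajectory of $p_3+F_{q_3}$ starting on the zero section has $|p_1|,|p_2|\leq\frac14$ and $p_4=\dots=p_n=0$. It also has $|p_3|\leq\frac14$, by conservation of energy. So it is a trajectory of $f$. Along it $\dot q_3=1$, and $q_4,\dots,q_n$ are constant.

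It follows that the image of the zero section at time $k$ is transverse to $\{q_3=\dots=q_n=0\}$. Its points on this submanifold correspond to the trajectories of $F$ over $[0,k]$ starting on the zero section. The actions agree, because $p_3\,dt$ cancels $p_3\,dq_3$. Therefore a generating function for $f$ restricts over $\T^2\times\{0\}$ to a generating function for $F$, and the two have the same fiber over $0$. The proof of (i) is the same, with $q_3$ constant as well. \qed
\end{prf}

Let $\varphi,\mathbf s,\mathbf t$ be given. Take $V_j$ from Lemma \ref{lemma_encoding}, and define $H$ by \eqref{eq_H} with $N=4m^3L^2$ and $a=m-\frac12$. By Theorem \ref{thm_pass}, for every $k$ we have $\sigma_k(H)/k\leq-\frac14$ if $\mathbf s$ and $\mathbf t$ are connected, and $\sigma_k(H)/k\geq\frac14$ otherwise.

The norm of $H$, its Lipschitz constant and the size of its support are polynomially bounded. So for a polynomially bounded integer $R$ the Hamiltonian
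$$F_t(q,p)=R^{-2}H_t(Rq,Rp)$$
is supported in $U_{1/4}$, is $\frac12$-Lipschitz in each variable, and has $\|F\|\leq\frac18$. This rescaling turns a generating function $S(q,\cdot)$ into $R^{-2}S(Rq,\cdot)$, whence $\sigma_k(F)=R^{-2}\sigma_k(H)$.

Let $F'=\kappa F$ in the periodic case, and $F'=f/4$ in the autonomous case, with $f$ as in Lemma \ref{lemma_suspension}. Then $F'$ is supported in $U_1$ and is $1$-Lipschitz in each variable. Rescaling time shows that $\cH_0(f/4)=\cH_0(f)/4$. By \eqref{eq_rate} and the lemma, $|\cH_0(F')|\geq1/(16R^2)$, and $\cH_0(F')$ is negative exactly when $\mathbf s$ and $\mathbf t$ are connected. In the periodic case the same is true of $\sigma_1(F')$.

Finally put $D=16(2n+3)R^2$. The values of $F'$ at the vertices of the grid of mesh $1/D$ are rational numbers which can be computed in polynomial time. Round them down to $\frac1D\Z$ and interpolate. The result is a table of size $D$ at a distance at most $(2n+2)/D$ from $F'$. The value of $\cH_0$ on it, and in the periodic case that of $\sigma_1$, has absolute value at least $1/D$ and the same sign as on $F'$. By Theorem \ref{thm_GKMP}, this proves the hardness statements in Theorem \ref{thm_main}(ii), as well as Theorem \ref{thm_HJ}. \qed

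\subsection{Computation in polynomial space}

Here we prove Theorem \ref{thm_main}(i), which also supplies the remaining half of (ii). Let $H$ be a table, and note that $\|H\|\leq1$. Constants in $O(\cdot)$ depend only on $n$. For a positive integer $k$ put
$$S=\sum_{j=1}^{k^2}\Big(\frac1kH_{j/k}(q_j,p_j)-p_j\cdot(q_{j+1}-q_j)\Big)\,,\qquad q_{k^2+1}=0\,.$$

\begin{lemma}\label{lemma_formula}
$\cH_0(H)=\mm(S)/k+O(1/k)$.
\end{lemma}

\begin{prf}
Let $H'$ be the mollification of $H$ in $(q,p)$ at scale $C/k$, and let $g_j=H'_{j/k}/k$. For a suitable $C$, depending only on $n$, the mixed derivatives of $g_j$ have norm less than $1$. Its first derivatives are $O(1/k)$. Apply Lemma \ref{lemma_broken} with $K=k^2$ and $h_j=0$; the error there is $O(1)$. Mollifying $H$ and freezing it on time intervals of length $1/k$ changes it by $O(1/k)$. This changes $\sigma_k$ and $\mm$ by $O(1)$. So $\sigma_k(H)=\mm(S)+O(1)$, and the claim follows from \eqref{eq_rate}. \qed
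\end{prf}

Taking for $k$ a large multiple of $D$, we see that it suffices to compute $\mm(S)$ to within $2$ in space polynomial in $k$. Put $d=nk^2$ and introduce $u,z\in\R^d$ by $p_j=z_j+u_j$ and $q_{j+1}-q_j=z_j-u_j$. Then $S=|u|^2-|z|^2+B$, where $\|B\|\leq k$ and $B$ is $2k$-Lipschitz in each coordinate. Let $\rho$ be the least positive integer with $\rho^2\geq dk^2+3k$, and set
$$X=[-k,k]^d\times[-\rho,\rho]^d\,,\qquad X_-=[-k,k]^d\times\partial[-\rho,\rho]^d\subset E_{3k}\,.$$

We claim that $\mm(S)$ can be computed using only cycles which represent the generator of $H_d(X,X_-)$. Such cycles are essential. Conversely, take an essential cycle relative to $E_\lambda$ with $\lambda\geq d\rho^2$. Truncate each coordinate of $u$ to $[-k,k]$. By the Lipschitz bound on $B$ this does not increase $S$. Then truncate each coordinate of $z$ to $[-\rho,\rho]$. The points which move land in $X_-$, where $S\leq-2k$, and the boundary of the cycle lands there as well. The new cycle represents the generator, and the maximum of $S$ on it has not increased. This proves the claim.

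Subdivide $X$ into cubes whose side is the inverse of a polynomially bounded integer and on which $S$ oscillates by at most $1$. For an integer $s\geq-k$ let $X_s$ be the union of the cells all of whose vertices satisfy $S\leq s$. Then
$$X_-\subset X\cap\{S\leq s-1\}\subset X_s\subset\{S\leq s+1\}\,.$$
Hence the least $s\geq -k$ for which $H_d(X_s,X_-)\to H_d(X,X_-)$ is onto differs from $\mm(S)$ by at most $2$.

For a given $s$, surjectivity is the solvability of a linear system over $\Z_2$. The unknown is a cellular $d$-chain in $X_s$. The equations say that its boundary lies in $X_-$, and that the coefficients of the cells projecting onto one fixed $d$-cell of $[-\rho,\rho]^d$ add up to $1$. A cell is described by polynomially many bits, and each entry of the system can be computed in polynomial time from the descriptions of its row and column. The rank of a matrix over $\Z_2$ can be computed in uniform $\mathrm{NC}^2$ \cite{Mul}, and therefore in space proportional to the square of the logarithm of its size \cite{Bor}. Our system has exponential size. Recomputing its entries whenever they are needed, we decide its solvability in polynomial space. This completes the proof of Theorem \ref{thm_main}. \qed

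\subsection{Proof of Theorem \ref{thm_Calabi}}

The theorem follows from Theorem \ref{thm_main} and the next proposition. For $n=1$ such an equality is proved in \cite{MZ}, where it is also shown to fail on certain larger neighborhoods. We need it only for small $r$, and include a proof. It combines Oh's splitting of the Floer differential into a local part and a part of large energy \cite{Oh} with the spectral bound.

\begin{prop}\label{prop_local}
Let $n\geq 2$. If $r$ is small enough, then $\zeta(\jmath_*H)=\cH_0(H)$ for every continuous periodic $H$ supported in $U_r$. In particular $\zeta_r=\cH_0$ on tables.
\end{prop}

We recall two known facts. First, the Clifford torus is monotone, has minimal Maslov number $2$, and has nonzero Floer homology \cite{Cho}, \cite{BC}. Let $\ell(G)$ be the Lagrangian spectral invariant of a Hamiltonian $G$ associated with its unit, which has degree $n$. Let $\ol G$ generate the inverse isotopy. Then $\ell(G)\leq c(G)$ and $\ell(G)+\ell(\ol G)\geq0$ \cite{LZ}, while $c(G)+c(\ol G)$ is bounded from above independently of $G$ \cite{EP03}, \cite{KS}. Consequently $c(G)-\ell(G)$ is bounded.

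Second, let $G$ be a nondegenerate Hamiltonian supported in $U_r$, and let $(C_0,\partial_0)$ be its Floer complex for the zero section of $T^*\T^n$. The infinite bars of this complex have degrees between $0$ and $n$ and begin in $[\ell^-(G),\ell^+(G)]$ \cite{MO}, \cite{MVZ}. Its finite bars have length at most $\ell^+(G)-\ell^-(G)$ \cite{KS}, hence at most $C_nr$.

\begin{prf}[of Proposition \ref{prop_local}]
Identify $\{|p|\leq3\rho\}$ with its image under $\jmath$, for a small $\rho>0$. Fix a compatible almost complex structure $J_0$ on $\C P^n$ which is cylindrical on $\{\rho\leq|p|\leq3\rho\}$. By the monotonicity lemma there is $\hbar>0$ such that a $J_0$-holomorphic curve which passes through $\{|p|=2\rho\}$, is nonconstant there, and has its boundary in $\{|p|\leq\rho\}$ has area at least $\hbar$. Choose $r$ so that $U_r\subset\{|p|<\rho\}$ and $C_nr<\hbar$. In view of the first fact, it suffices to bound $|\ell(G)-\ell^+(G)|$ uniformly over all $G$ supported in $U_r$, and to apply this to $H|_{[0,k]}$. By continuity we may assume that $G$ is smooth and nondegenerate.

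Use an almost complex structure which equals $J_0$ outside $\{|p|<\rho\}$ and is generic inside. This suffices for transversality, since all strips and disks pass through that set, and sphere bubbles are excluded by their index. Every chord of $G$ lies in $U_r$ and has a unique capping there, up to homotopy. So the Floer complex of the Clifford torus is $C=C_0\otimes\Z_2[t,t^{-1}]$, where $t$ lowers the degree by $2$ and the action $\cA$ by a constant $A$. It is finite dimensional in each degree.

By the maximum principle, the strips contained in $\{|p|<2\rho\}$ are exactly those counted by $\partial_0$. Every other strip has energy at least $\hbar$. Thus $\partial=\partial_0+\partial'$, where $\partial'$ lowers the action by at least $\hbar$.

The barcode decomposition of $C_0$ gives a splitting $C=C_\infty\oplus Y\oplus Z$, for which the action of a sum is the largest action of its components. Here $C_\infty$ is spanned over $\Z_2[t,t^{-1}]$ by the generators of the infinite bars. The operator $\partial_0$ vanishes on $C_\infty\oplus Z$ and maps $Y$ isomorphically onto $Z$, lowering the action by at most $C_nr$.

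Let $x=e+y+z$ be a cycle representing the unit with the least possible action, $\cA(x)=\ell(G)$. From $\partial x=0$ we get $\partial_0y=\partial'x$, and so
$$\cA(y)\leq\ell(G)-\hbar+C_nr<\ell(G)\,.$$
Choose $y'\in Y$ with $\partial_0y'=z$. Then $\cA(\partial'y')\leq\ell(G)+C_nr-\hbar<\ell(G)$. The cycle $x+\partial y'=e+y+\partial'y'$ also represents the unit, so minimality forces $\cA(e)=\ell(G)$. Since $e$ has degree $n$, it involves only powers $t^i$ with $|i|\leq n/2$. Therefore
$$|\ell(G)-\ell^+(G)|\leq C_nr+\tfrac n2A\,,$$
as required. For the last assertion, note that replacing $H$ by $rH(t,q,p/r)$ multiplies generating functions, and hence $\cH_0$, by $r$. \qed
\end{prf}

\end{document}
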